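\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\Rg}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Wall eigenvalues of the linearized Navier-Stokes operator near general laminar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

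\begin{document}
\maketitle

\begin{abstract}
We study the Orr-Sommerfeld operator of a $C^3$ shear flow in a two-dimensional channel at large Reynolds number. Almog and Helffer recently found an eigenvalue close to Wasow's Couette eigenvalue, for flows whose velocity is strictly extremal at a wall. We assume only that the wall velocity is a regular value of the flow. If the walls have different velocities, we show that their conclusion holds if and only if this value is not an embedded eigenvalue of the Rayleigh equation. In that case we find all the eigenvalues on the Airy scale, prove that they are simple, and compute two further terms of their expansion. Walls of equal velocity, as in Poiseuille flow, are treated as well. For monotone flows we prove, in corrected form, the conjecture of Almog and Helffer on the left margin of the spectrum.
\end{abstract}

\section{Introduction}

Let a fluid in the channel $\R\times(-1,1)$ obey the Navier-Stokes equations
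\[
\partial_t{\bf v}-R^{-1}\Delta{\bf v}+{\bf v}\cdot\nabla{\bf v}=-\nabla p\,,\qquad \operatorname{div}{\bf v}=0\,,
\]
with no slip at the walls. Linearization at a laminar flow $U(x_2)\,\hat i_1$ (sustained by a body force if necessary) gives the operator $P\mathfrak T$, where $P$ is the Leray projection and
\[
\mathfrak T{\bf u}=-R^{-1}\Delta{\bf u}+U\partial_{x_1}{\bf u}+u_2U'\,\hat i_1\,.
\]
We let it act on fields of period $2\pi/\alpha$ in $x_1$, and write $\mathfrak T_{\neq}$ for its restriction to fields of zero mean in $x_1$. Put $\beta=\alpha R$. The stream function $\phi(x_2)e^{i\alpha x_1}$ gives an eigenfunction with eigenvalue $\Lambda=\alpha\lambda+\alpha^2/R$ precisely when $\phi\neq0$ solves the Orr-Sommerfeld problem
\begin{equation}\label{OS}
\begin{gathered}
\B_{\lambda,\alpha,\beta}\,\phi:=\Big(-\frac{d^2}{dx^2}+i\beta U-\beta\lambda\Big)(\phi''-\alpha^2\phi)-i\beta U''\phi=0\,,\\
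\phi(\pm1)=\phi'(\pm1)=0\,.
\end{gathered}
\end{equation}
See \cite[Sections 2 and 3]{AH21} for details. We regard $\alpha\ge0$ and $\beta>0$ as independent parameters, and call $\lambda$ an \emph{eigenvalue} if \eqref{OS} has a nonzero solution. Its multiplicity is its order as a zero of the determinant of the four boundary values of a fundamental system holomorphic in $\lambda$.

Near a wall the relevant special function is
\[
A_0(z)=e^{i\pi/6}\int_z^{+\infty}\Ai(e^{i\pi/6}t)\,dt\,.
\]
The set $\Z=\{\mu\in\C: A_0(i\mu)=0\}$ is infinite, has finitely many points in each half-plane $\Re\mu\le M$, and satisfies $\mu_*:=\min\Re\Z>0$; see \cite{Wa} and \cite[Appendix A]{AH21}. Numerically, $\mu_*\approx1.0626$. For $J>0$ we put $\Z_J=J^{2/3}\Z$ and $\Z_{-J}=\{\bar\mu:\mu\in\Z_J\}$.

Almog and Helffer \cite[Theorem 1.1]{AH26} consider $U\in C^4$ with $U'(-1)=1$ and
\begin{equation}\label{AHhyp}
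U(x)>U(-1)\quad\text{for all }x\in(-1,1]\,.
\end{equation}
For bounded $\alpha$, large $\beta$ and a leftmost point $\mu$ of $\Z$, they prove that some eigenvalue lies within $\beta^{-1/2+\varepsilon}$ of $iU(-1)+\mu\beta^{-1/3}$. We assume only that
\begin{equation}\label{hyp}
U\in C^3([-1,1])\,,\qquad U'(-1)=1\,,\qquad U'(x)\neq0\ \text{ whenever }\ U(x)=U(-1)\,.
\end{equation}
The condition $U'(-1)=1$ is a normalization. Indeed, \eqref{OS} is invariant under $(U,\lambda,\beta)\mapsto(U/J,\lambda/J,J\beta)$ for $J>0$, and is conjugated by $(U,\lambda)\mapsto(-U,\bar\lambda)$.

The flow away from the wall enters through the Rayleigh equation. If $\Im c\ge0$ and $c$ is not a critical value of $U$, then $U''/(U-c-i\epsilon)$ converges in $H^{-1}(-1,1)$ as $\epsilon\downarrow0$ (see Section \ref{sec:ray}). Hence the equation
\begin{equation}\label{Ray}
\Psi''-\alpha^2\Psi=\frac{U''}{U-c-i0}\,\Psi
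\end{equation}
makes sense for $\Psi\in H^1(-1,1)$. We call $(c,\alpha)$ \emph{resonant} if \eqref{Ray} has a nonzero solution in $H^1_0(-1,1)$. Let
\[
\Rg=\{\alpha\ge0:\ (U(-1),\alpha)\text{ is resonant}\}\,.
\]
By Lemma \ref{lem:res}, \emph{$\Rg$ is always finite, and it is empty under \eqref{AHhyp}.}

Put $\kappa=U''(-1)$. For $\alpha\notin\Rg$ and $\tau\in\{0,1,-1\}$, let $\Psi_\tau$ solve \eqref{Ray} with $c=U(-1)$, $\Psi_\tau(-1)=1$ and $\Psi_\tau(1)=\tau$. Define
\begin{gather}
m_\tau(\alpha)=\lim_{x\downarrow-1}\big[\Psi_\tau'(x)-\kappa\log(1+x)\big]\,,\qquad
\Theta(\mu)=e^{i\pi/6}\,\frac{\Ai'(e^{2\pi i/3}\mu)}{\Ai(e^{2\pi i/3}\mu)}\,,\notag\\
\Sigma(\zeta)=\int_0^\infty\big(e^{-t}-e^{-it\zeta-t^3/3}\big)\frac{dt}t-\frac{i\pi}2\,.\label{Sigma}
\end{gather}
For $\mu\in\Z$ the number $\Theta(\mu)$ is finite and nonzero (Lemma \ref{lem:airy}), and we set
\begin{multline}\label{app}
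\lambda^{app}(\mu,m)=iU(-1)+\mu\,\beta^{-1/3}-\frac\kappa3\,\Theta(\mu)\,\beta^{-2/3}\log\beta\\
+\Big\{\Theta(\mu)\Big[m+\kappa\,\Sigma(i\mu)-\frac{13}{10}\kappa\Big]-\frac{4i}{15}\kappa\mu^2\Big\}\beta^{-2/3}\,.
\end{multline}

\begin{theorem}\label{thm1}
Let $U$ satisfy \eqref{hyp} and $U(1)\neq U(-1)$. Let $\A\subset[0,\infty)$ be closed and disjoint from $\Rg$, and let $M>0$ differ from $|\mu|$ for all $\mu\in\Z$.
\begin{enumerate}
\item[(i)] There are $\theta_1,\beta_0,C>0$ such that the following holds for $\beta\ge\beta_0$ and $\alpha\in\A$ with $\alpha\le\theta_1\beta^{1/3}$. The eigenvalues in the disc $|\lambda-iU(-1)|<M\beta^{-1/3}$ are simple, and there is a bijection $\mu\mapsto\lambda_\mu$ from $\Z\cap\{|\mu|<M\}$ onto them such that
\begin{equation}\label{first}
|\lambda_\mu-iU(-1)-\mu\beta^{-1/3}|\le C(\alpha+\log\beta)\,\beta^{-2/3}\,.
\end{equation}
\item[(ii)] For every $\alpha_0>0$, uniformly in $\alpha\in\A\cap[0,\alpha_0]$,
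\[
\lambda_\mu=\lambda^{app}(\mu,m_0(\alpha))+\OO(\beta^{-1}\log^2\beta)\,.
\]
\item[(iii)] If instead $\alpha\in\Rg$, then for each $\mu\in\Z$ there is $C>0$ such that, for all large $\beta$, no eigenvalue lies within $C^{-1}\beta^{-1/3}(\log\beta)^{-2}$ of $iU(-1)+\mu\beta^{-1/3}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under \eqref{AHhyp} one may take $\A=[0,\infty)$. The error $\beta^{-1/2+\varepsilon}$ of \cite{AH26} then becomes $\beta^{-2/3}\log\beta$, which is optimal if $\kappa\neq0$. For the flows of Theorem \ref{thm1} and fixed $\alpha$, the conclusion of \cite{AH26} holds if and only if $\alpha\notin\Rg$. Both cases occur. For $U=\frac12\sin(2+2x)$ and $c=0$, equation \eqref{Ray} is $\Psi''=(\alpha^2-4)\Psi$, so that $\Rg=\{(4-\pi^2/4)^{1/2}\}$.
\end{remark}

When the walls have the same velocity, both contribute.

\begin{theorem}\label{thm2}
Let $U$ satisfy \eqref{hyp} and $U(1)=U(-1)$. Apart from simplicity, Theorem \ref{thm1}(i) holds with $\Z$ replaced by $\Z\cup\Z_{-U'(1)}$. Here a point of both sets is counted twice, and eigenvalues are counted with multiplicity.

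If $U$ is even and $\alpha\in\A\cap[0,\alpha_0]$, then for large $\beta$ the two eigenvalues attached to $\mu\in\Z$ are simple. They equal $\lambda^{app}(\mu,m_{\pm1}(\alpha))+\OO(\beta^{-1}\log^2\beta)$, and their eigenfunctions are even and odd, respectively.
\end{theorem}

By Lemma \ref{lem:res}, this applies to Poiseuille flow for every $\alpha>0$. Our last result says that for monotone flows the wall eigenvalues are the leftmost ones.

\begin{theorem}\label{thm3}
Let $U\in C^3([-1,1])$ with $U'\neq0$ on $[-1,1]$, and put
\[
\Gamma=\mu_*\min(|U'(-1)|,|U'(1)|)^{2/3}\,.
\]
Let $\A\subset[0,\infty)$ be closed. Suppose that $(U-c)(\Psi''-\alpha^2\Psi)=U''\Psi$ has no nonzero solution in $H^2\cap H^1_0$ for $\alpha\in\A$ and $\Im c\geq0$.
\begin{enumerate}
\item[(i)] For every $M>0$ there are $\theta_1,\beta_0,C>0$ such that the following holds for $\beta\ge\beta_0$ and $\alpha\in\A$ with $\alpha\le\theta_1\beta^{1/3}$. Every eigenvalue with $\Re\lambda\le M\beta^{-1/3}$ is simple and lies within $C(\alpha+\log\beta)\beta^{-2/3}$ of one of the two sets $iU(\pm1)+\beta^{-1/3}\Z_{\mp U'(\pm1)}$. Moreover, the minimum of $\Re\lambda$ over all eigenvalues satisfies
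\begin{equation}\label{gap}
\big|\beta^{1/3}\min\Re\lambda-\Gamma\big|\le C(\alpha+\log\beta)\,\beta^{-1/3}\,.
\end{equation}
\item[(ii)] As $\beta=\alpha R\to\infty$, uniformly over those $\alpha\in(0,\alpha_0]$ for which $\{\alpha,2\alpha,\dots\}\subset\A$,
\[
\frac{\beta^{1/3}}\alpha\,\inf\Re\sigma(\mathfrak T_{\neq})=\Gamma+\OO(\beta^{-1/3}\log\beta)\,.
\]
\end{enumerate}
\end{theorem}

Part (ii) settles the conjecture in the introduction of \cite{AH26}. There the limit is written as the leftmost point of $\Z$, and the operator is $P\mathfrak T$. Three adjustments are needed: one takes the real part, uses the wall of smaller shear, and removes the $x_1$-independent fields. The last is necessary because $(\sin\pi x_2,0)$ has eigenvalue $\pi^2/R$. By \cite[Section 2]{AH25}, one may take $\A=[0,\infty)$ for all flows considered there, in particular when $U''$ has no zero.

For Couette flow, the role of $A_0$ goes back to Wasow \cite{Wa} and Romanov \cite{Ro}. The curves along which the spectrum accumulates are described in \cite{DS,Sh} for Couette flow and certain analytic flows. J\'ez\'equel and Wang \cite{JW} relate the eigenvalues to resonances of the Rayleigh equation, under an analyticity assumption and away from $iU(\pm1)$. The papers \cite{GGN,LWZ} treat eigenvalues near $iU(\pm1)$ for long waves in symmetric flows, that is, near the resonant value $\alpha=0$ which Theorem \ref{thm2} excludes. For monotone flows, lower bounds $\Re\Lambda\ge\Upsilon\alpha\beta^{-1/3}$ are proved in \cite{CLWZ,AH21,CWZ,AH25}. The constant $\Upsilon$ is unspecified there, except for nearly Couette flows in \cite{AH21}. We do not treat the case where $U(-1)$ is a critical value, and for $\alpha\in\Rg$ we do not locate the eigenvalues.

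The proof in \cite{AH26} bounds $\B_{\lambda,\alpha,\beta}^{-1}$ on a contour. We compute instead the characteristic determinant, from two boundary layer solutions and two outer solutions. This splitting, and the formal dispersion relation it gives, belong to the classical theory of Heisenberg, Tollmien and Lin (see \cite{DR}); it was made rigorous for long waves in \cite{GGN}. Our outer solutions are defined through the resolvent of a Schr\"odinger operator on a larger interval, which does not see the walls. Whole-line resolvents play a similar role in \cite{AH21,Jia}. We compare the outer solutions with solutions of \eqref{Ray} by means of quasi-derivatives, a device from the theory of singular Sturm-Liouville operators \cite{AEZ,SS}. This comparison is uniform in the position of the critical layers, whether they lie inside the channel or at a wall.

Section \ref{sec:quasi} constructs approximate boundary layer solutions. Section \ref{sec:prel} contains the Rayleigh and Schr\"odinger estimates. In Section \ref{sec:fund} we build the fundamental system, and in Section \ref{sec:eig} we prove the three theorems.

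\section{Quasimode construction}\label{sec:quasi}

Let $I=[-1,1]$ and $U\in C^3(I)$. We do not assume \eqref{hyp} unless we say so. Put
\[
h=\beta^{-1/3},\quad \delta=h\log^2\beta,\quad \theta=\alpha h,\quad c=-i\lambda,\quad \mu_\pm=\frac{\lambda-iU(\pm1)}h,\quad J_\pm=\mp U'(\pm1)\,.
\]
Then $\B_{\lambda,\alpha,\beta}=i\beta\PP$, where
\[
\PP\phi=T(\phi''-\alpha^2\phi)-U''\phi\,,\qquad T=ih^3\frac{d^2}{dx^2}+U-c\,.
\]
We fix $M,\theta_0>0$ and a compact set $K\subset\{\Im c\ge0\}$ containing no critical value of $U$. Throughout, $h$ is sufficiently small and
\begin{equation}\label{standing}
\dist(c,K)\le Mh\,,\qquad 0\le\theta\le\theta_0\,.
\end{equation}
In particular $\Im c\ge-Mh$ and $\Re\mu_\pm\le M$. Constants never depend on $h$, $c$ or $\alpha$. Norms $\|\cdot\|_p$ are taken on $I$ unless stated otherwise.

\subsection{Airy functions}

For real $J\neq0$ let $k=(iJ)^{1/3}$, with $\arg k=\pm\pi/6$, and
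\[
F_J(\mu,\theta)=\int_0^\infty e^{-\theta y}\Ai(ky-k^{-2}\mu)\,dy\,.
\]
Then $F_1(\mu,0)=e^{-i\pi/6}A_0(i\mu)$, and for $J>0$
\begin{equation}\label{scal}
F_J(\mu,\theta)=J^{-1/3}F_1(J^{-2/3}\mu,J^{-1/3}\theta)\,,\qquad F_{-J}(\mu,\theta)=\overline{F_J(\bar\mu,\theta)}\,.
\end{equation}
Thus $\Z_J$ is the zero set of $F_J(\cdot,0)$. We shall use the following published fact (\cite{Ro}; see \cite[Lemma 8.1]{CLWZ}):
\begin{equation}\label{rom}
A_0(z)\neq0\quad\text{and}\quad\Re\big(A_0'(z)/A_0(z)\big)<0\qquad\text{for }\Im z\le0\,.
\end{equation}
The next lemma is also known \cite{Wa,Ro,AH26}; we include its short proof.

\begin{lemma}\label{lem:airy}
(i) If $\mu\in\Z$, then neither $\Ai$ nor $\Ai'$ vanishes at $e^{2\pi i/3}\mu$. In particular, the zeros of $F_J(\cdot,0)$ are simple.

(ii) $F_J(\mu,\theta)\neq0$ if $\Re\mu\le0$ and $\theta\ge0$.
\end{lemma}
\begin{proof}
(i) The point $\xi=e^{2\pi i/3}\mu$ is a zero of $W(x)=\int_x^\infty\Ai$, and $W'''=xW'$. If $\xi$ were real, multiplying by $W$ and integrating over $(\xi,\infty)$ would give $W'(\xi)^2=-\int_\xi^\infty W^2$, which is impossible. But all zeros of $\Ai$ and $\Ai'$ are real.

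(ii) An integration by parts gives
\[
e^{i\pi/6}F_1(\mu,\theta)=A_0(i\mu)-\theta\int_0^\infty e^{-\theta y}A_0(y+i\mu)\,dy\,.
\]
By \eqref{rom}, $|A_0(y+i\mu)|<|A_0(i\mu)|$ for $y>0$, so this is nonzero. Now use \eqref{scal}.
\end{proof}

\subsection{Three boundary layer profiles}\label{sec:prof}

We work at $x=-1$ and write $\mu=\mu_-$, $J=J_-$. Put
\[
y=\frac{1+x}h\,,\qquad \gamma=\theta_0+1\,,\qquad \|f\|_*=\|e^{\gamma y}f\|_\infty\,.
\]
Given a profile $p(y)$, let $\omega=p''-\theta^2p$. The function $\phi(x)=hp(y)$ satisfies $\phi''-\alpha^2\phi=h^{-1}\omega(y)$, and its residual is
\begin{equation}\label{resid}
r:=\PP\phi=i\omega''+\Big(\frac{U-U(-1)}h+i\mu\Big)\omega-hU''p\,.
\end{equation}
Let $M_1\ge\max(2M,16\gamma^2)$ be a constant to be fixed later.

\paragraph{(A) The case $|\mu|\le M_1$.}
For small $h$, \eqref{standing} forces $U(-1)\in K$, so $J\neq0$. Take
\[
\omega(y)=\Ai(ky-k^{-2}\mu)\,,\qquad p(y)=\int_y^\infty\frac{\sinh\theta(s-y)}\theta\,\omega(s)\,ds\,,
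\]
where the kernel is $s-y$ if $\theta=0$. These functions and their derivatives decay faster than any exponential \cite[10.4.59]{AS}, and $i\omega''+(Jy+i\mu)\omega=0$. Hence
\begin{equation}\label{A}
\|r\|_*\le Ch\,,\qquad -p'(0)-\theta p(0)=F_J(\mu,\theta)\,.
\end{equation}

\paragraph{(B) The case $|\mu|>M_1$.}
Let $\varkappa=\sqrt{-\mu}$. Since $\Re\mu\le|\mu|/2$, we have $\Re\varkappa\ge|\varkappa|/2\ge2\gamma$. Take $p=\varkappa^{-1}e^{-\varkappa y}$. Then $\omega''+\mu\omega=0$, so $|r|\le C(1+|\varkappa|y)e^{-|\varkappa|y/2}$. Hence
\begin{equation}\label{Bc}
\|r\|_*\le C\,,\qquad |-p'(0)-\theta p(0)-1|\le\tfrac14\,,\qquad \int_0^{1/h}|\omega|\,dy\ge\tfrac12\,,
\end{equation}
where $C$ does not depend on $M_1$.

\paragraph{(A$'$) A refinement of (A) for $J=1$ and bounded $\alpha$.}
Let $t_0=i\mu$, $t=y+t_0$, and
\[
a(t)=\Ai(e^{i\pi/6}t)\,,\qquad a_1(t)=-\int_t^{+\infty}a\,,\qquad a_2=ta_1+ia'\,.
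\]
Then $a''=ita$, $a_1'=a$ and $a_2'=a_1$. The operator $\M f=if'''+tf'-f$ satisfies
\begin{gather*}
\M a=-2a\,,\qquad \M a_1=-a_1\,,\qquad \M(ta_1)=3ia'\,,\\
\M(ta_2)=t^2a_1+ita'+3ia\,,\qquad \M(t^2a_1)=t^2a_1+6ita'+6ia\,.
\end{gather*}
Therefore the function
\[
b(t)=\frac25\,ta_2+\Big(\frac{t^2}{10}-\frac{t_0t}3+\frac{t_0^2}2\Big)a_1+\frac{9i}{10}\,a
\]
satisfies $\M b=\frac12(t^2-t_0^2)a_1+i(t-t_0)a'=ya_2-\frac12y^2a_1$. Differentiating,
\[
ib^{(4)}+tb''=a_2-\tfrac12y^2a\,.
\]
Take $p=a_2(t)+h\kappa\,b(t)$. In \eqref{resid} we have $\theta^2=\OO(h^2)$, $U''=\kappa+\OO(hy)$ and $h^{-1}(U-U(-1))=y+\frac12h\kappa y^2+\OO(h^2y^3)$. The terms of orders $1$ and $h$ cancel, so
\begin{equation}\label{A'}
\|r\|_*\le Ch^2\,,\qquad -p'(0)-\theta p(0)=F_1(\mu,\theta)+\OO(h)\,.
\end{equation}
If $\mu\in\Z$, then at $t=t_0$
\begin{equation}\label{values}
a_1=0\,,\qquad a_2=ia'\neq0\,,\qquad \frac{a'}a=\Theta(\mu)\,,\qquad b'=\frac{13i}{10}\,a'-\frac4{15}\,\mu^2a\,.
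\end{equation}

\section{Preliminaries}\label{sec:prel}

Extend $U$ as a $C^3$ function to a compact interval $\tilde I$ containing $I$ in its interior. We do this so that $K$ contains no critical value of the extension and neither of its values on $\partial\tilde I$. (If $U(1)\notin K$, extend slightly. If $U(1)\in K$, keep $|U'|$ bounded below until $U$ leaves $K$. Do the same at $-1$.)

Let $\Omega$ be a neighbourhood of $U^{-1}(K)$ made of finitely many intervals on which $|U'|$ is bounded below. Outside $\Omega$ we have $|U-c|\ge1/C$. Choose real functions $g\in C^1(\tilde I)$ and $q\in C^2(\tilde I)$, with $q>0$, such that
\[
g=U''/U'\,,\qquad q=(U')^2\qquad\text{on }\Omega\,.
\]
Put $\rho=|U-c|+h$. Using $U$ as a variable on the intervals of $\Omega$, we get
\begin{equation}\label{rho}
\|\rho^{-1}\|_1\le C\log\beta\,.
\end{equation}

\subsection{The Rayleigh equation}\label{sec:ray}

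In this subsection $\Im c\ge0$ and $c$ lies in a small fixed neighbourhood of $K$. Let $\ell_c=\log(U-c)$, with argument in $[-\pi,0]$. For $|c-c'|\le\epsilon\le\frac12$ we have
\begin{equation}\label{logs}
\|\ell_c-\ell_{c'}\|_1+\|\ell_c^2-\ell_{c'}^2\|_1\le C\epsilon\log^2\epsilon\,.
\end{equation}
Indeed, on $\{|U-c|\le2\epsilon\}$ each of the four functions has $L^1$ norm $\OO(\epsilon\log^2\epsilon)$. Elsewhere $|\ell_c-\ell_{c'}|\le2\epsilon/|U-c|$ and $|\ell_c|+|\ell_{c'}|\le C|\log\epsilon|$. Also $\ell_{c+i\epsilon}\to\ell_c$ in $L^2$, by dominated convergence. Hence, in $H^{-1}$,
\[
\frac{U''}{U-c-i0}=N_c'+Q_c\,,\qquad N_c=g\ell_c\,,\qquad Q_c=\frac{U''-gU'}{U-c}-g'\ell_c\,.
\]
For $N\in L^2$ and $Q,e\in L^1$, a function $\Phi\in H^1$ solves
\begin{equation}\label{NQ}
\Phi''-\alpha^2\Phi=(N'+Q)\Phi+e
\end{equation}
if and only if $Y=(\Phi,\Phi'-N\Phi)$ is absolutely continuous and
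\begin{equation}\label{sys}
Y'=\begin{pmatrix}N&1\\ \alpha^2+Q-N^2&-N\end{pmatrix}Y+\begin{pmatrix}0\\ e\end{pmatrix}.
\end{equation}
We call \eqref{sys} with $(N,Q,e)=(N_c,Q_c,0)$ the \emph{Rayleigh system}. By \eqref{logs}, its coefficients depend continuously on $(c,\alpha)$ in $L^1$. So, on any compact set of non-resonant pairs, its solutions satisfy
\begin{equation}\label{nonres}
\|Y\|_\infty\le C\big(|Y_1(-1)|+|Y_1(1)|\big)\,.
\end{equation}
Under \eqref{hyp}, with $c=U(-1)$, we have $N_c\Psi_\tau-\kappa\log(1+x)\to0$ as $x\downarrow-1$. Hence the limit $m_\tau(\alpha)$ exists, and it is $Y_2(-1)$ for the solution $Y$ with $Y_1=\Psi_\tau$.

We write $\Phi_\partial$ for the solution of $f''=\alpha^2f$ with the same values at $\pm1$ as $\Phi$, and $\|f\|_{(\alpha)}^2=\|f'\|_2^2+\alpha^2\|f\|_2^2$.

\begin{lemma}\label{lem:large}
For each $B>0$ there are $\alpha_1,C\geq1$ such that, if $\|N\|_2+\|Q\|_1\le B$ and $\alpha\ge\alpha_1$, every solution of \eqref{NQ} satisfies
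\[
\|\Phi\|_\infty\le C\big(|\Phi(-1)|+|\Phi(1)|+\alpha^{-1}\|e\|_1\big)\,.
\]
\end{lemma}
\begin{proof}
For $\alpha\ge1$ we have $\|f\|_\infty\le C\alpha^{-1/2}\|f\|_{(\alpha)}$. Testing \eqref{NQ} with $\varphi=\Phi-\Phi_\partial$ gives
\[
\|\varphi\|_{(\alpha)}^2=\int N(\Phi\bar\varphi)'-\int(Q\Phi+e)\bar\varphi\le C\alpha^{-1/2}\big(B\|\Phi\|_{(\alpha)}+\|e\|_1\big)\|\varphi\|_{(\alpha)}\,.
\]
For large $\alpha$ this yields $\|\Phi\|_{(\alpha)}\le2\|\Phi_\partial\|_{(\alpha)}+C\alpha^{-1/2}\|e\|_1$. Finally, $\|\Phi_\partial\|_{(\alpha)}\le C\alpha^{1/2}(|\Phi(-1)|+|\Phi(1)|)$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $\Im c\ge0$, and suppose that $c$ is not a critical value of $U$.
\begin{enumerate}
\item[(i)] The pair $(c,\alpha)$ is resonant for at most finitely many $\alpha\ge0$.
\item[(ii)] If $c$ is real and $U\neq c$ on $(-1,1)$, then $(c,\alpha)$ is not resonant, unless $\alpha=0$ and $U(-1)=U(1)=c$.
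\item[(iii)] If $U'\neq0$ on $I$, every solution $\Psi\in H^1_0$ of \eqref{Ray} lies in $H^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Y$ solve the Rayleigh system with $Y(1)=(0,1)$. Resonance means $Y_1(-1)=0$. This is an entire function of $\alpha$, and by Lemma \ref{lem:large} it has no large real zero.

(ii) Let $V=U-c$ and let $\Psi\in H^1_0$ solve \eqref{Ray}. By Hardy's inequality $w=\Psi/V\in L^2$. So $\Psi\in H^2\subset C^1(I)$, and $w$ is bounded. We have $V^2w'=V\Psi'-V'\Psi$ and $(V^2w')'=\alpha^2V^2w$. At each endpoint either $V^2w'$ or $w$ tends to zero. Hence $\int V^2(|w'|^2+\alpha^2|w|^2)=0$, and the claim follows.

(iii) By (ii), only the case $c=U(x_c)$ with $|x_c|<1$ needs proof. Testing \eqref{Ray} with $\Psi$ and taking imaginary parts gives $U''(x_c)|\Psi(x_c)|^2=0$. Thus $U''\Psi\in H^1$ vanishes at $x_c$. By Hardy's inequality and dominated convergence, the right-hand side of \eqref{Ray} is the $L^2$ function $U''\Psi/(U-c)$.
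\end{proof}

\subsection{Dirichlet Schr\"odinger estimates}

We return to \eqref{standing}, and let $T$ act on the functions in $W^{2,\infty}(\tilde I)$ that vanish on $\partial\tilde I$.

\begin{lemma}\label{lem:T}
For each $\nu\ge0$ there is $C$ such that, for small $h$, the operator $T$ is a bijection onto $L^\infty(\tilde I)$ and
\[
\|e^{\nu x/h}\rho\,u\|_{L^\infty(\tilde I)}\le C\,\|e^{\nu x/h}\,Tu\|_{L^\infty(\tilde I)}\,.
\]
\end{lemma}
\begin{proof}
For a two-point boundary value problem, injectivity implies bijectivity, so it suffices to prove the estimate. Suppose it fails. Then there are $h_n\to0$, $c_n$ and $u_n$ for which the norm on the right tends to $0$, while the norm on the left equals $1$ and is attained at some $x_n$. Put
\[
r_n=\rho(x_n)\,,\qquad l_n=(h_n^3/r_n)^{1/2}\le h_n\,,\qquad f_n(s)=e^{\nu x_n/h_n}\,r_n\,u_n(x_n+l_ns)\,.
\]
Since $\rho\ge h$ and $\rho$ is uniformly Lipschitz,
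\begin{equation}\label{slow}
\rho(x')\le\rho(x)\,\big(1+C|x-x'|/h\big)\,.
\end{equation}
Hence $|f_n(0)|=1$ and $|f_n(s)|\le(1+Cl_n|s|/h_n)\,e^{\nu l_n|s|/h_n}$. Moreover,
\[
if_n''+r_n^{-1}\big(U(x_n+l_ns)-c_n\big)f_n\to0\quad\text{uniformly for bounded }s\,.
\]
Along a subsequence, $x_n\to x_*$, $l_n/h_n\to\vartheta\in[0,1]$ and $(U(x_n)-c_n)/r_n\to\xi$. Then $h_n/r_n\to\vartheta^2$ and $l_n/r_n\to\vartheta^3$. The $f_n$ are locally bounded in $W^{2,\infty}$, so we may assume that they converge to a function $f$ with
\[
if''+(\xi+\vartheta^3U'(x_*)s)f=0\,,\qquad |f(0)|=1\,,\qquad |f(s)|\le(1+C\vartheta|s|)\,e^{\nu\vartheta|s|}\,.
\]
It is defined either on $\R$, or on a half-line at whose endpoint it vanishes.

If $\vartheta=0$, then $f$ is bounded, $|\xi|=1$ and $\Im\xi\le0$. The square roots of $i\xi$ have nonzero real part. This forces $f=0$ on either domain.

If $\vartheta>0$, then $U(x_*)\in K$. So $U'(x_*)\neq0$ and $x_*\notin\partial\tilde I$. Thus $f$ solves Airy's equation along a whole line of direction $e^{\pm i\pi/6}$. The two ends of this line run inside two different sectors $|\arg z-2\pi j/3|<\pi/3$. In such a sector, every solution other than the multiples of $\Ai(e^{-2\pi ij/3}z)$ grows faster than any exponential. These exceptional solutions are independent for different sectors, so again $f=0$. Both cases contradict $|f(0)|=1$.
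\end{proof}

We next approximate $T^{-1}$ by a multiplication operator. Consider the rotated Scorer function
\[
S(\zeta)=\Sigma'(\zeta)=i\int_0^\infty e^{-it\zeta-t^3/3}\,dt\,,\qquad iS''+\zeta S=1\,.
\]
Integrating by parts $n+1$ times gives
\begin{equation}\label{Sb}
|S^{(n)}(\zeta)|\le C_n(1+|\zeta|)^{-n-1}\qquad\text{when }\Im\zeta\text{ is bounded above}\,.
\end{equation}
On $\tilde I$ define
\[
\eta=hq^{1/3}\,,\qquad \zeta=\frac{U-c}\eta\,,\qquad s_h=\frac{S(\zeta)}\eta\,,\qquad \ell_h=\Sigma(\zeta)+\log\eta\,.
\]
Here $\Im\zeta\le C$, and $1+|\zeta|$ is comparable to $\rho/h$. For $f\in C(I)$, let $Ef$ be obtained by extending $f$ by constants and multiplying by a fixed smooth cutoff. The cutoff equals $1$ on $I$ and vanishes near $\partial\tilde I$.

\begin{lemma}\label{lem:S}
(i) We have
\[
\|T^{-1}Ef\|_1\le C\log\beta\,\|f\|_\infty\,,\qquad \|T^{-1}Ef-s_hf\|_1\le Ch\log\beta\,\|f\|_{C^1(I)}\,.
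\]
(ii) We have $U''s_h=N_h'+Q_h$, where $N_h=g\ell_h$ and $\|N_h\|_\infty\le C\log\beta$. If $c_0\in K$ and $|c-c_0|\le Mh$, then
\[
\|N_h-N_{c_0}\|_1+\|N_h^2-N_{c_0}^2\|_1+\|Q_h-Q_{c_0}\|_1\le C\delta\,.
\]
\end{lemma}
\begin{proof}
(i) The first bound follows from Lemma \ref{lem:T} with $\nu=0$ and from \eqref{rho}. For the second, note that $\zeta'=U'/\eta-\zeta\eta'/\eta$, where $\eta'/\eta=q'/(3q)$ is a fixed $C^1$ function. By \eqref{Sb},
\[
|s_h|\le C/\rho\,,\qquad |s_h'|\le Ch^{-2}\,,\qquad s_h''=\eta^{-3}(U')^2S''(\zeta)+\OO(h^{-2})\,.
\]
Since $S''(\zeta)=\OO(h^3)$ outside $\Omega$, it follows that
\[
(ih^3\partial_x^2+U-c)s_h=1+i\big((U')^2/q-1\big)S''(\zeta)+\OO(h)=1+\OO(h)\,.
\]
Let $\|f\|_{C^1}=1$, and let $f_h$ be a mollification of $Ef$ at scale $h$. Then $f_h-Ef=\OO(h)$, $f_h'=\OO(1)$ and $f_h''=\OO(h^{-1})$. The product $s_hf_h$ vanishes near $\partial\tilde I$, and
\[
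T(s_hf_h)=(1+\OO(h))f_h+2ih^3s_h'f_h'+ih^3s_hf_h''=Ef+\OO(h)\,.
\]
Lemma \ref{lem:T} now gives $|T^{-1}Ef-s_hf|\le Ch/\rho$ on $I$, and we apply \eqref{rho}.

(ii) We have $\ell_h'=U's_h+i(\eta'/\eta)S''(\zeta)$. So the identity holds with
\[
Q_h=(U''-gU')s_h-g'\ell_h-ig\,(\eta'/\eta)\,S''(\zeta)\,.
\]
Let $c'=c+i(M+1)h$ and $d=(M+1)q^{-1/3}$, so that $\Im\zeta\le d-q^{-1/3}$. By \eqref{Sigma} and Frullani's integral,
\[
\ell_h-\ell_{c'}=\Sigma(\zeta)-\log(\zeta-id)=\int_0^\infty e^{-it\zeta}\,\frac{e^{-td}-e^{-t^3/3}}t\,dt\,.
\]
One integration by parts bounds this by $C(1+|\zeta|)^{-1}\le Ch/\rho$. As $|\ell_{c'}|\le C\log\beta$, the same bound holds for $\ell_h$. By \eqref{rho}, and by \eqref{logs} for the pair $(c',c_0)$,
\[
\|\ell_h-\ell_{c_0}\|_1+\|\ell_h^2-\ell_{c_0}^2\|_1\le C\delta\,.
\]
Finally, $|S''(\zeta)|\le Ch/\rho$, and $s_h=(U-c_0)^{-1}+\OO(h)$ wherever $U''\neq gU'$.
\end{proof}

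\section{A fundamental system}\label{sec:fund}

\subsection{Boundary layer solutions}

Let
\[
Hv(x)=\int_x^1\frac{\sinh\alpha(s-x)}\alpha\,v(s)\,ds\,.
\]
Then $(Hv)''-\alpha^2Hv=v$. Since $\gamma-\theta\ge1$, direct integration gives
\begin{equation}\label{H}
\|Hv\|_*+h\|(Hv)'\|_*\le2h^2\|v\|_*\,,\qquad |(Hv)'(-1)+\alpha Hv(-1)|\le\|v\|_1\,.
\end{equation}

\begin{lemma}\label{lem:fast}
For every sufficiently large fixed $M_1$ there is a solution $\phi_-$ of $\PP\phi_-=0$ on $I$, holomorphic in $\lambda$ away from $|\mu_-|=M_1$, with the following properties. First, with $v_-=\phi_-''-\alpha^2\phi_-$,
\begin{equation}\label{fast1}
|\phi_-|+h|\phi_-'|\le Che^{-y}\,,\qquad \|v_-\|_{L^1(-1,0)}\ge1/C\,,\qquad \|v_-\|_{L^1(0,1)}\le Ch\,.
\end{equation}
Second, $f_-:=-\phi_-'(-1)-\alpha\phi_-(-1)$ satisfies
\begin{equation}\label{fast2}
f_-=F_{J_-}(\mu_-,\theta)+\OO(h)\ \text{ if }|\mu_-|\le M_1\,,\qquad |f_--1|\le\tfrac12\ \text{ if }|\mu_-|>M_1\,.
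\end{equation}
If $J_-=1$, $\alpha$ is bounded and $|\mu_-|\le M_1$, we may also require, with $t_0=i\mu_-$,
\begin{equation}\label{fast3}
\phi_-(-1)=ha_2(t_0)+\OO(h^2)\,,\qquad \phi_-'(-1)=a_1(t_0)+h\kappa\,b'(t_0)+\OO(h^2)\,.
\end{equation}
\end{lemma}
\begin{proof}
Take $p$ and $r$ from Section \ref{sec:prof}, using (A$'$) for the last assertion. We solve
\[
v=T^{-1}\big[{\bf 1}_I\,(U''Hv+r)\big]\quad\text{on }I\,.
\]
By \eqref{H} and Lemma \ref{lem:T} with $\nu=\gamma$, the linear part has norm $\OO(h)$ for $\|\cdot\|_*$. So there is a unique solution $v\in C(I)$. It is holomorphic in $\lambda$, and $\|\rho v\|_*\le C\|r\|_*$. Since $\PP Hv=r$, the function $\phi_-=hp(y)-Hv$ solves $\PP\phi_-=0$. By \eqref{H}, \eqref{slow} and $\rho(-1)=h(1+|\mu_-|)$,
\[
\|Hv\|_*+h\|(Hv)'\|_*\le Ch\|r\|_*\,,\qquad \|v\|_1\le\frac{C\|r\|_*}{1+|\mu_-|}\,,
\]
with $C$ independent of $M_1$.

In case (B), choose $M_1$ so large that $\|v\|_1\le\frac14$, and use \eqref{Bc}. In cases (A) and (A$'$) we have $\|v\|_1\le Ch$, and $\int_0^1|\omega|\,dy\ge1/C$ by compactness; we then use \eqref{A} or \eqref{A'}. In all cases $v_-$ is exponentially small on $(0,1)$. Together with \eqref{H}, these bounds give \eqref{fast1}--\eqref{fast3}.
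\end{proof}

The reflection $x\mapsto-x$ gives a solution $\phi_+$ localized at $x=1$. It has the corresponding properties, with $f_+=\phi_+'(1)-\alpha\phi_+(1)$, $\mu_+$ and $J_+$.

\subsection{Outer solutions}

We call $\Phi\in C^2(I)$ an \emph{outer solution} if
\[
\Phi''-\alpha^2\Phi=T^{-1}E(U''\Phi)\quad\text{on }I\,.
\]
Such a function lies in $C^4(I)$ and satisfies $\PP\Phi=0$. We attach to it the vector $Y=(\Phi,\Phi'-N_h\Phi)$.

\begin{lemma}\label{lem:outer}
(i) Every outer solution satisfies
\[
\|\Phi''-\alpha^2\Phi\|_1+\|\Phi'-\Phi_\partial'\|_\infty\le C\log\beta\,\|\Phi\|_\infty\,.
\]

(ii) For bounded $\alpha$, the outer solutions form a two-dimensional space. Let $c_0\in K$ with $|c-c_0|\le Mh$, and let $Y^0$ solve the Rayleigh system at $c_0$ with $Y^0(1)=Y(1)$. Then
\begin{equation}\label{YY}
\|Y-Y^0\|_\infty\le C\delta\,\|Y\|_\infty\,,\qquad \|Y\|_\infty\le C\min_I|Y|\,.
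\end{equation}

(iii) Let $\A\subset[0,\infty)$ be closed, and suppose that $K\times\A$ contains no resonant pair. For $\alpha\in\A$, the outer solutions have a basis $\Phi_\pm$, holomorphic in $\lambda$, with $\Phi_\pm(\pm1)=1$, $\Phi_\pm(\mp1)=0$ and $\|\Phi_\pm\|_\infty\le C$.
\end{lemma}
\begin{proof}
(i) Let $G$ be the Dirichlet inverse of $d^2/dx^2-\alpha^2$ on $I$. Its kernel satisfies $|\partial_xG(x,s)|\le1$, and $\Phi-\Phi_\partial=G(\Phi''-\alpha^2\Phi)$. Now apply Lemma \ref{lem:S}(i).

In particular $\|\Phi\|_{C^1}\le C(\alpha+\log\beta)\|\Phi\|_\infty$. By Lemma \ref{lem:S} with $f=U''\Phi$, the function $\Phi$ solves \eqref{NQ} with $(N,Q)=(N_h,Q_h)$ and
\begin{equation}\label{e}
\|e\|_1\le C(1+\alpha)\,\delta\,\|\Phi\|_\infty\,.
\end{equation}

(ii) By \eqref{sys}, \eqref{e} and Lemma \ref{lem:S}(ii), $Y$ solves the Rayleigh system at $c_0$ with a source of $L^1$ norm at most $C\delta\|Y\|_\infty$. Gronwall's lemma gives the first bound in \eqref{YY}. It also gives $\|Y^0\|_\infty\le C\min_I|Y^0|$, and the second bound follows.

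Outer solutions are the continuous solutions of $\Phi-HT^{-1}E(U''\Phi)=f$, where $f$ ranges over the solutions of $f''=\alpha^2f$. The operator on the left is a compact perturbation of the identity on $C(I)$. An element of its kernel has $Y(1)=0$, and so vanishes by \eqref{YY}. The operator is therefore invertible, and the space has dimension two.

(iii) We claim that every outer solution satisfies
\[
\|\Phi\|_\infty\le C\big(|\Phi(-1)|+|\Phi(1)|\big)\,.
\]
The norms $\|N_h\|_2$ and $\|Q_h\|_1$ are bounded. So for $\alpha\ge\alpha_1$ the claim follows from Lemma \ref{lem:large} and \eqref{e}. For $\alpha\le\alpha_1$ it follows from \eqref{nonres} and \eqref{YY}, with $\|Y\|_\infty$ on the left. By the Fredholm alternative, the holomorphic family $1-GT^{-1}EU''$ is invertible on $C(I)$, and this gives $\Phi_\pm$.
\end{proof}

\begin{lemma}\label{lem:basis}
In cases (ii) and (iii) of Lemma \ref{lem:outer}, the functions $\phi_\pm$ and a basis of outer solutions form a fundamental system of $\PP\phi=0$.
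\end{lemma}
\begin{proof}
Suppose that $\Phi=C_-\phi_-+C_+\phi_+$ is an outer solution, with $|C_-|+|C_+|=1$. By \eqref{fast1}, $\|\Phi\|_\infty\le Ch$ and $\|\Phi''-\alpha^2\Phi\|_1\ge1/C$. For small $h$ this contradicts Lemma \ref{lem:outer}(i).
\end{proof}

\section{Existence and location of eigenvalues}\label{sec:eig}

\subsection{The characteristic determinant}

Under the assumptions of Lemma \ref{lem:outer}(iii), define for $l\in\{-,+\}$
\[
\chi_l=\phi_l-\phi_l(-1)\Phi_--\phi_l(1)\Phi_+\,,\qquad \E_{-l}=-\chi_l'(-1)\,,\qquad \E_{+l}=\chi_l'(1)\,.
\]

\begin{proposition}\label{prop:det}
Let $\A$ be as in Lemma \ref{lem:outer}(iii), and let $\alpha\in\A$. In the region \eqref{standing}, the eigenvalues are the zeros of $\det\E$. At interior points with $|\mu_\pm|\neq M_1$, the matrix $\E$ is holomorphic and the multiplicities agree. Moreover,
\begin{equation}\label{E}
\E=\begin{pmatrix}f_-&0\\0&f_+\end{pmatrix}+\OO(h\log\beta)\,.
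\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:basis}, $(\Phi_-,\Phi_+,\chi_-,\chi_+)$ is a fundamental system. Since $\chi_\pm$ vanish at both walls, its determinant of boundary values is $\pm\det\E$. Next, $\alpha\coth2\alpha-\alpha$ and $\alpha/\sinh2\alpha$ are bounded. So Lemma \ref{lem:outer} gives
\[
\Phi_\pm'(\pm1)=\pm\alpha+\OO(\log\beta)\,,\qquad \Phi_\pm'(\mp1)=\OO(\log\beta)\,.
\]
Together with \eqref{fast1}, this proves \eqref{E}.
\end{proof}

\begin{corollary}\label{cor:count}
Let $U(-1)$ be a regular value of $U$, and let $\A$ be closed and disjoint from $\Rg$. Let $\Z'=\Z_{J_-}$ if $U(1)\neq U(-1)$. Otherwise let $\Z'=\Z_{J_-}\cup\Z_{J_+}$, with common points counted twice. Suppose that $\Z'$ does not meet the circle $|\mu|=M'$. If $\varepsilon=\theta+h\log\beta$ is small enough and $\alpha\in\A$, then the eigenvalues with $|\mu_-|<M'$, counted with multiplicity, correspond bijectively to the points $\mu_0\in\Z'$ with $|\mu_0|<M'$, and $|\mu_--\mu_0|\le C\varepsilon$.
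\end{corollary}
\begin{proof}
Take $K=\{U(-1)\}$, $M=M'+1$ and $\theta_0=1$, and write $\mu=\mu_-$. By \eqref{E} and \eqref{fast2}, $\E=D+\OO(\varepsilon)$ on $|\mu|\le M'$, where $D$ is diagonal and holomorphic. Its first entry is $F_{J_-}(\mu,0)$. Its second entry is $F_{J_+}(\mu,0)$ if $U(1)=U(-1)$. Otherwise it is $f_+$, and $|f_+-1|\le\frac12$.

By Lemma \ref{lem:airy}(i), $\|D^{-1}\|\le C/\min(1,\dist(\mu,\Z'))$. Fix $C_1$ large, and then let $\varepsilon$ be small. We get $|\det(D^{-1}\E)-1|<1$ wherever $\dist(\mu,\Z')\ge C_1\varepsilon$. So there are no eigenvalues in that set, and Rouch\'e's theorem applies on each circle $|\mu-\mu_0|=C_1\varepsilon$.
\end{proof}

\begin{remark}
Proposition \ref{prop:det} also covers short waves. In the setting of Theorem \ref{thm1}, let $\alpha\beta^{-1/3}\to\theta\in(0,\infty)$. By Hurwitz's theorem, the rescaled eigenvalues $\mu_-$ converge locally, with multiplicity, to the zeros of $F_1(\cdot,\theta)$.
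\end{remark}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Theorem \ref{thm1}(i) and the first part of Theorem \ref{thm2} are Corollary \ref{cor:count} with $J_-=1$. From now on $K=\{U(-1)\}$, $\alpha$ is bounded, $\mu=\mu_-$ and $\mu_0\in\Z$. We take $M>|\mu_0|+1$ and use the solution $\phi_-$ that satisfies \eqref{fast3}.

\paragraph{Reduction to a scalar equation.}
Let $\lambda$ be an eigenvalue attached to $\mu_0$, so that $|\mu-\mu_0|\le Ch\log\beta$. If $U(1)\neq U(-1)$, then $|\E_{++}|\ge\frac14$. Since $\det\E=0$, \eqref{E} gives
\begin{equation}\label{scalar}
\E_{--}+\tau\E_{-+}=\OO(h\delta)
\end{equation}
with $\tau=0$.

If $U$ is even, choose the extension of $U$ and the cutoff in $E$ to be even, and put $\phi_+(x)=\phi_-(-x)$. Then $\Phi_+(x)=\Phi_-(-x)$ and
\[
\det\E=(\E_{--}+\E_{-+})(\E_{--}-\E_{-+})\,.
\]
Each factor is $F_1(\mu,0)+\OO(h\log\beta)$, so by Rouch\'e's theorem it has exactly one zero near $\mu_0$. At that zero \eqref{scalar} holds with $\tau=\pm1$. The eigenfunction is $\chi_-+\tau\chi_+$, which is even for $\tau=1$ and odd for $\tau=-1$.

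\paragraph{The expansion.}
Let $\Phi=\Phi_-+\tau\Phi_+$. Up to exponentially small terms, \eqref{scalar} reads in all three cases
\begin{equation}\label{disp}
\phi_-'(-1)=\phi_-(-1)\,\Phi'(-1)+\OO(h\delta)\,.
\end{equation}
The vector $Y$ attached to $\Phi$ is bounded. By \eqref{YY}, $Y^0_1$ has boundary values $1+\OO(\delta)$ and $\tau$. By \eqref{nonres}, $Y^0$ is therefore within $\OO(\delta)$ of the solution whose first component is $\Psi_\tau$. Hence $Y_2(-1)=m_\tau(\alpha)+\OO(\delta)$. At $x=-1$ we have $g=\kappa$, $\eta=h$ and $\zeta=i\mu$, so
\[
\Phi'(-1)=Y_2(-1)+N_h(-1)=m_\tau(\alpha)+\kappa\big[\Sigma(i\mu)+\log h\big]+\OO(\delta)\,.
\]
Insert this and \eqref{fast3} in \eqref{disp}. We have $a_1(i\mu)=i(\mu-\mu_0)a(i\mu_0)+\OO(h\delta)$. In the terms carrying a factor $h$, replacing $\mu$ by $\mu_0$ costs $\OO(h\delta)$. Thus, with $a$, $a_2$ and $b'$ evaluated at $t=t_0=i\mu_0$,
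\[
i(\mu-\mu_0)\,a+h\kappa\,b'=h\,a_2\,\big(m_\tau+\kappa\,\Sigma(i\mu_0)+\kappa\log h\big)+\OO(h\delta)\,.
\]
By \eqref{values}, this is
\[
\mu-\mu_0=h\,\Theta(\mu_0)\Big[m_\tau+\kappa\,\Sigma(i\mu_0)+\kappa\log h-\frac{13}{10}\kappa\Big]-\frac{4i}{15}\,h\kappa\mu_0^2+\OO(h\delta)\,.
\]
Since $\lambda=iU(-1)+h\mu$ and $h^2\delta=\beta^{-1}\log^2\beta$, we obtain the expansions in Theorems \ref{thm1}(ii) and \ref{thm2}.

In the even case, $m_1-m_{-1}$ is $Y_2(-1)$ for a nonzero solution of the Rayleigh system with $Y_1(-1)=0$. So it is nonzero, and by continuity it is bounded away from zero on $\A\cap[0,\alpha_0]$. As $\Theta(\mu_0)\neq0$, the two eigenvalues are distinct for large $\beta$, and hence simple. This proves Theorem \ref{thm2}.

\paragraph{The resonant case.}
Let $\alpha\in\Rg$ and $U(1)\neq U(-1)$. Let $\lambda$ be an eigenvalue with $\mu$ in a small fixed neighbourhood of $\mu_0$. By \eqref{fast3} and \eqref{values}, $|\phi_-(-1)|\ge h/C$. By \eqref{fast2} at the right wall, $|\phi_+'(1)|\ge\frac14$. By Lemma \ref{lem:basis}, an eigenfunction has the form
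\[
\phi=C_-\phi_-+C_+\phi_++\Phi\,,
\]
where $\Phi$ is an outer solution, with vector $Y$. Recall that $\phi_\pm$ and $\phi_\pm'$ are exponentially small at $\mp1$.

The conditions $\phi(-1)=\phi'(1)=0$ give
\[
|C_-|\le Ch^{-1}\|Y\|_\infty\,,\qquad |C_+|\le C\log\beta\,\|Y\|_\infty\,.
\]
So $Y\neq0$, and we normalize $\|Y\|_\infty=1$. Then $\phi(1)=0$ gives $|\Phi(1)|\le Ch\log\beta$.

By resonance, the functionals $Y^0\mapsto Y^0_1(\pm1)$ on the solutions of the Rayleigh system have the same kernel, so they are proportional. Hence \eqref{YY} yields $|\Phi(-1)|\le C\delta$. This has two consequences. From $\phi(-1)=0$ we get $|C_-|\le C\log^2\beta$. From $|Y(-1)|\ge1/C$ and $|N_h\Phi|(-1)\le C\delta\log\beta$ we get $|\Phi'(-1)|\ge1/C$. The condition $\phi'(-1)=0$ and \eqref{fast3} now give
\[
\frac1{C\log^2\beta}\le|\phi_-'(-1)|\le C\big(|\mu-\mu_0|+h\big)\,.
\]
This proves Theorem \ref{thm1}(iii). \qed

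\subsection{Proof of Theorem \ref{thm3}}

Let $\phi$ be an eigenfunction. Testing $\PP\phi=0$ with $\phi$ gives
\[
c\,\|\phi\|_{(\alpha)}^2=\int_I\Big[U\big(|\phi'|^2+\alpha^2|\phi|^2\big)+U'\phi'\bar\phi+U''|\phi|^2\Big]-ih^3\big(\|\phi''\|_2^2+\alpha^2\|\phi'\|_2^2\big)\,.
\]
By Poincar\'e's inequality, $|\Re c|\le C_0$ and $\Im c\le C_0$, where $C_0$ depends only on $U$. The imaginary part also gives
\begin{equation}\label{energy}
\alpha\Re\lambda=-\alpha\Im c\ge-\tfrac12\|U'\|_\infty\,.
\end{equation}
We take $K=[-C_0,C_0]+i[0,C_0]$ and $\theta_0=(1+\|U'\|_\infty)^{1/3}$, and we may assume $M>\Gamma$. By Lemma \ref{lem:res}(iii), $K\times\A$ contains no resonant pair. For $\alpha\in\A$ and $\theta\le\theta_0$, Proposition \ref{prop:det} thus applies to every eigenvalue with $\Re\lambda\le Mh$.

(i) If both $|\mu_-|$ and $|\mu_+|$ exceed $M_1$, then $\det\E\neq0$ by \eqref{E} and \eqref{fast2}. So all eigenvalues with $\Re\lambda\le Mh$ lie in the two discs $|\mu_\pm|\le M_1$. Apply Corollary \ref{cor:count}, with some admissible $M'>M_1$, to $U(x)$ and to $U(-x)$. We take $M'$ large enough to include leftmost points of $\Z_{J_\pm}$. Since $\min\Re\Z_J=|J|^{2/3}\mu_*$, part (i) follows.

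(ii) By Lemma \ref{lem:airy}(ii), \eqref{fast2} and compactness, $|f_\pm|\ge1/C$ when $\Re\lambda\le0$. Hence, for large $\beta$,
\begin{equation}\label{pos}
\Re\lambda>0\quad\text{for every eigenvalue, if }\alpha\in\A\text{ and }\theta\le\theta_0\,.
\end{equation}
Decrease $\theta_1$ and increase $\beta_0$ so that $\theta_1\le1$ and the right-hand side of \eqref{gap} is at most $\Gamma/4$.

The operator $\mathfrak T_{\neq}$ has compact resolvent. By Fourier expansion in $x_1$, its spectrum consists of the numbers $\Lambda=n\alpha\lambda+n^2\alpha^2/R$ and their conjugates, where $n\ge1$ and $\lambda$ is an eigenvalue for the parameters $(n\alpha,n\beta)$. With $\theta=\alpha\beta^{-1/3}$ and $\vartheta_n=n^{2/3}\theta$, we have
\[
\Re\Lambda=\vartheta_n\,(n\beta)^{1/3}\Re\lambda+\vartheta_n^3\,.
\]
There are four cases.
\begin{itemize}
\item For $n=1$, \eqref{gap} gives $\min\Re\Lambda=\theta\,[\Gamma+\OO(h\log\beta)]$.
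\item For $n\ge2$ and $\vartheta_n\le\theta_1$, \eqref{gap} gives $\Re\Lambda\ge\frac34\,2^{2/3}\,\Gamma\theta>1.1\,\Gamma\theta$.
\item For $\theta_1\le\vartheta_n\le\theta_0$, \eqref{pos} gives $\Re\Lambda\ge\theta_1^3$.
\item For $\vartheta_n\ge\theta_0$, \eqref{energy} gives $\Re\Lambda\ge1$.
\end{itemize}
Since $\theta\le\alpha_0h\to0$, the infimum is attained at $n=1$ for large $\beta$. Dividing by $\theta$ completes the proof. \qed

\end{document}
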